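\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gammae}{\Gamma_{\!e}}
\newcommand{\Gammah}{\Gamma_{\!h}}
\newcommand{\II}{\mathord{I\!I}}
\DeclareMathOperator\Res{Res}

\begin{document}

\title{Hyperbolic limits of elliptic hypergeometric integrals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Limits}, Rains showed that the elliptic hypergeometric integrals on
$BC_n$ (Types I and II) and on $A_n$ converge exponentially fast to their
hyperbolic counterparts. We give a short proof, for the full range of
parameters and contours, with an explicit rate. It uses one residue
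computation, the classical modular transformations of $\theta$ and $\eta$,
and the ordinary triangle inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Limits}, Rains proved that the multivariate elliptic integrals of
\cite{Transformations} tend to hyperbolic integrals as $p,q\to1$, with an
error that is exponentially small, locally uniformly in the parameters.
Hyperbolic beta integrals had been evaluated earlier by Stokman
\cite{Stokman} and by van Diejen and Spiridonov \cite{vDS}, but the passage
from the elliptic level was only formal. Rains's theorem has become the
usual means of transferring an identity from one level to the other; see
\cite{Cherepanov} for a recent instance.

The proof in \cite{Limits} has several stages. Narukawa's expansion
\cite{Narukawa} of the elliptic gamma function as an infinite product of
hyperbolic gamma functions gives a precise estimate on part of the torus.
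Patching such estimates gives a global bound in terms of a periodic,
piecewise quadratic function. The maximum of that bound is located by
generalized triangle inequalities, which come from the asymptotics of
Frobenius's elliptic determinant. Finally one discards the elliptic tails,
replaces the integrand, and restores the hyperbolic tails. The later
treatments known to us, notably Ardehali's extension to a large class of
integrals \cite{ArdehaliThesis,ArdehaliSIGMA}, rest on the same estimates
and inequalities.

Our point is that the elliptic integral need not be localized at all. Put
$z_j=\exp(2\pi ivx_j)$, let $N(x)$ be the largest of the numbers
$|\Re\alpha(x)|$ for $\alpha$ a root, and represent the torus by the region
$N\le1/v$. On the \emph{whole} of this region, the normalized elliptic
integrand is the hyperbolic integrand times
\[
1+O\bigl(e^{-2\pi A(1/v-N)}\bigr).
\]
The hyperbolic integrand is $O(e^{-2\pi BN})$ with $B>A$. So the two
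integrands differ by at most $e^{-2\pi A/v}$ times a fixed integrable
function, and the theorem follows. The infinite product, the periodic
bound, the determinant and the generalized inequalities are not needed.

We prove in this way Theorems 4.1, 4.3 and 4.6 of \cite{Limits}, correcting
a misprint in the normalization of the second. We do not treat the
biorthogonal functions, or the trigonometric, rational and classical limits
of that paper, for some of which its inequalities are also used.

Section 2 compares the two gamma functions. The series for $\log\Gammae$
is a Riemann sum for the integral defining $\log\Gammah$, a fact that goes
back to Ruijsenaars's proof of the limit of the gamma function itself
\cite{Ruijsenaars97}. We evaluate the difference with a cotangent kernel,
as one does for the trapezoidal rule \cite{TW}. The resulting formula is an
integral representation of the kind found in \cite[\S6]{Narukawa}, and we
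claim no novelty for it. The gain comes from estimating it directly, up to
the ends of the period, instead of expanding it.

Section 3 describes the domains of integration. For $A_n$ we use the
Voronoi cell of the root lattice \cite[Ch.~21]{CS} in place of the union of
slices of a cube used in \cite{Limits}.

Section 4 proves one limit theorem for products of gamma functions and
checks its hypotheses for the three integrals. Here the balancing condition
cancels a quadratic exponential factor. That cancellation occurs in
\cite{Limits}, and Ardehali \cite[\S3.1.3]{ArdehaliThesis} observed that the
leading exponents of the elliptic and hyperbolic integrands agree near the
origin. Our comparison can be read as a uniform version of his observation
on an entire fundamental domain.

\subsubsection*{Conventions}
We write $e(x)=\exp(2\pi ix)$, $(z;q)=\prod_{k\ge0}(1-q^kz)$ and
$\theta(z;q)=(z;q)(q/z;q)$. Several arguments, or ambiguous signs, inside a
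gamma function denote a product. Square roots are principal. The periods
$\omega_1,\omega_2$ lie in the upper half-plane, and
\[
p=e(v\omega_1),\quad q=e(v\omega_2),\quad s=\frac{\omega_1+\omega_2}2,\quad
\Lambda=\Z_{\ge0}\,\omega_1+\Z_{\ge0}\,\omega_2 .
\]
Throughout, $A$ is a constant and $(\omega_1,\omega_2)$ varies in a compact
set on which
\begin{equation}\label{eq:A}
0<A<\min\bigl(\Im(-1/\omega_1),\Im(-1/\omega_2)\bigr).
\end{equation}
Every compact set of periods admits such an $A$. The number $v>0$ is always
sufficiently small. Implied constants are independent of $v$ and of the
variables $x,y$, and are uniform when the parameters vary in a compact set.

\section{Asymptotics of gamma functions}

The elliptic gamma function, and the rescaling of it that we use, are
\[
\Gammae(z)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/z}{1-p^jq^kz},
\qquad G_v(x)=\Gammae(e(vx)).
\]
Consider the function
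\[
f_x(w)=\frac{e(xw)}{w\,(e(\omega_1w)-1)(e(\omega_2w)-1)}
=\frac{-e((x-s)w)}{4w\sin(\pi\omega_1w)\sin(\pi\omega_2w)}.
\]
By \eqref{eq:A}, its only pole with $|\Im w|\le A$ is $w=0$. Let $L_\pm$ be
the lines $\R\pm iA$, oriented from left to right. For $0<\Im x<\Im(2s)$ we
have
\begin{equation}\label{eq:defs}
\log\Gammah(x)=\frac12\Bigl(\int_{L_+}+\int_{L_-}\Bigr)f_x(w)\,dw,
\qquad
\log G_v(x)=v\sum_{k\in\Z\setminus\{0\}}f_x(kv).
\end{equation}
The first formula is the definition of the hyperbolic gamma function, in the
normalization of \cite{Limits}. The second results from expanding the
logarithms in the product for $\Gammae$ and summing the geometric series.

We use the following basic properties \cite{Ruijsenaars97,Ruijsenaars99}.
The function $\Gammah$ continues meromorphically, and is holomorphic in
$(x,\omega_1,\omega_2)$ for $x\notin-\Lambda$. Both $G=\Gammah$ and $G=G_v$
are symmetric in the periods and satisfy $G(x)G(2s-x)=1$. Moreover
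\begin{equation}\label{eq:shift}
\Gammah(x+\omega_1)=2\sin(\pi x/\omega_2)\,\Gammah(x),\qquad
G_v(x+\omega_1)=\theta(e(vx);q)\,G_v(x).
\end{equation}
The only other results about special functions that we quote are the
transformations of Jacobi and Dedekind: for $\Im\omega>0$,
\begin{align}
\theta(e(y);e(\omega))
&=2\sin(\pi y/\omega)\,
e\Bigl(\frac{\omega^2-2-12(y-\omega/2)^2}{24\omega}\Bigr)\notag\\
&\qquad\times\prod_{k\ge1}
\Bigl(1-e\Bigl(\frac{y-k}\omega\Bigr)\Bigr)
\Bigl(1-e\Bigl(\frac{-y-k}\omega\Bigr)\Bigr),\label{eq:jacobi}\\
(e(\omega);e(\omega))
&=\frac{e(-(\omega+1/\omega)/24)}{\sqrt{-i\omega}}\,
(e(-1/\omega);e(-1/\omega)).\label{eq:dedekind}
\end{align}

Define two polynomials by
\begin{align*}
P(x)&=\frac{12(x-s)^2-\omega_1^2-\omega_2^2}{24\omega_1\omega_2},\\
R_v(x)&=\frac{(x-s)\bigl(v^2(\omega_1^2+\omega_2^2-4(x-s)^2)-2\bigr)}
{24v\omega_1\omega_2}.
\end{align*}
In the notation of \cite{Limits}, $R_v(x)$ is $R(vx;v\omega_1,v\omega_2)$.

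\begin{lem}\label{lem:residue}
Fix $\delta>0$ and let $\delta\le\Im x\le\Im(2s)-\delta$. Then
\begin{equation}\label{eq:fbound}
\int_{L_\pm}|f_x(w)|\,|dw|=O(e^{\mp2\pi A\Re x}),
\end{equation}
and
\begin{align}
\log\Gammah(x)&=\pm\pi iP(x)+\int_{L_\pm}f_x(w)\,dw,\label{eq:hyp}\\
\log G_v(x)&=2\pi iR_v(x)+\log\Gammah(x)
+\sum_\pm\int_{L_\pm}\frac{f_x(w)\,dw}{e(\mp w/v)-1}.\label{eq:ell}
\end{align}
\end{lem}

\begin{proof}
For $w=t\pm iA$ we have $|e(xw)|=e^{\mp2\pi A\Re x}e^{-2\pi t\Im x}$, while
$|e(\omega_jw)-1|$ is at least a positive constant times
$\max(1,e^{-2\pi t\Im\omega_j})$. Hence
$f_x(w)=O(e^{\mp2\pi A\Re x}e^{-2\pi\delta|t|})$, which gives
\eqref{eq:fbound}. For fixed $x$, the same decay as $|\Re w|\to\infty$
holds between the two lines.

Now put
\[
K(w)=\frac{\cot(\pi w/v)}{2i}
=\frac12+\frac1{e(w/v)-1}=-\frac12-\frac1{e(-w/v)-1}.
\]
This has residue $v/2\pi i$ at each point of $v\Z$, and is bounded on the
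lines $\Re w\in v(\Z+\frac12)$. From the expansions
\begin{align*}
f_x(w)&=\frac{-e((x-s)w)}{4\pi^2\omega_1\omega_2w^3}
\Bigl(1+\frac{\pi^2(\omega_1^2+\omega_2^2)}6w^2+O(w^4)\Bigr),\\
K(w)&=\frac1{2i}\Bigl(\frac v{\pi w}-\frac{\pi w}{3v}+O(w^3)\Bigr)
\end{align*}
we read off $\Res_0f_x=P(x)$ and $\Res_0(f_xK)=-R_v(x)$. The residue
theorem in the strip $|\Im w|\le A$ therefore gives
\[
\Bigl(\int_{L_-}-\int_{L_+}\Bigr)f_x\,dw=2\pi iP(x),\qquad
\Bigl(\int_{L_-}-\int_{L_+}\Bigr)f_xK\,dw=\log G_v(x)-2\pi iR_v(x).
\]
By \eqref{eq:defs}, the first equation is \eqref{eq:hyp}. In the second,
write $K$ in terms of $e(w/v)$ on $L_-$ and in terms of $e(-w/v)$ on $L_+$.
The terms $\pm\frac12$ contribute $\log\Gammah(x)$, and we obtain
\eqref{eq:ell}.
\end{proof}

Set
\[
\rho_v(x)=\frac{e(-R_v(x))\,G_v(x)}{\Gammah(x)},\qquad
\epsilon_v(x)=e^{-2\pi A(1/v-|\Re x|)}.
\]

\begin{lem}\label{lem:single}
Fix $\delta,M>0$ and let $|\Im x|\le M$.
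\begin{enumerate}
\item[(a)] As $\Re x\to\pm\infty$, we have $\Gammah(x)=O(|e(\pm P(x)/2)|)$.
\item[(b)] We have $\rho_v(x)=1+O(\epsilon_v(x))$ for $|\Re x|\le2/(3v)+M$.
If $\Im x\ge\delta$, the same holds for $|\Re x|\le1/v+M$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $2\delta\le\Im\omega_2$, so that Lemma \ref{lem:residue}
applies in the strip $S$ given by $\delta\le\Im x\le\delta+\Im\omega_1$.
In $S$, part (a) follows from \eqref{eq:fbound} and \eqref{eq:hyp}. Since
$|e(\mp w/v)|=e^{2\pi A/v}$ on $L_\pm$, the sum in \eqref{eq:ell} is
$O(\epsilon_v(x))$. As $\epsilon_v(x)$ is bounded for
$|\Re x|\le1/v+O(1)$, exponentiating gives (b) in $S$.

Any $x$ with $|\Im x|\le M$ has the form $x_0+l\omega_1$ with $x_0\in S$ and
$l$ a bounded integer, and $l\ge0$ if $\Im x\ge\delta$. It remains to
examine the effect of one step $x\mapsto x+\omega_1$.

We have $P(x+\omega_1)-P(x)=x/\omega_2-1/2$. So by \eqref{eq:shift} the step
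multiplies $e(\mp P(x)/2)\Gammah(x)$ by $1-e(\mp x/\omega_2)$, which tends to
$1$ as $\Re x\to\pm\infty$. This proves (a).

At $(y,\omega)=(vx,v\omega_2)$, the quadratic polynomial in \eqref{eq:jacobi}
equals $R_v(x+\omega_1)-R_v(x)$. So the step multiplies $\rho_v(x)$ by
\[
\prod_{k\ge1}\Bigl(1-e\Bigl(\frac{x-k/v}{\omega_2}\Bigr)\Bigr)
\Bigl(1-e\Bigl(\frac{-x-k/v}{\omega_2}\Bigr)\Bigr).
\]
The exponentials here are
$O\bigl(\exp(-2\pi\Im(-1/\omega_2)(k/v-|\Re x|))\bigr)$. By \eqref{eq:A},
the product is thus $1+O(\epsilon_v(x))$ for $|\Re x|\le1/v+O(1)$. This
proves (b) when $l\ge0$. When $l<0$ we must divide by such products. But
then $|\Re x|\le2/(3v)+M$, so $\epsilon_v(x)\to0$ uniformly and the
reciprocals are also $1+O(\epsilon_v(x))$.
\end{proof}

\begin{rem}
Part (a) is a weak form of an estimate of Ruijsenaars \cite{Ruijsenaars99},
and the contour shift \eqref{eq:hyp} is used in \cite{Narukawa,Limits}.
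Part (b) does the work of Propositions 2.10--2.12 and Corollary 3.1 of
\cite{Limits} in the limits considered here.
\end{rem}

In the integrands the gamma functions occur in pairs $G(a+y,b-y)$. To such
a pair we attach the \emph{weight}
\[
\kappa=\kappa(a,b)=\frac{a+b-2s}{2\omega_1\omega_2}.
\]

\begin{prop}\label{prop:pair}
Fix $\delta>0$, and let $a$, $b$ and $\Im y$ be bounded.
\begin{enumerate}
\item[(a)] As $|\Re y|\to\infty$, we have
$\Gammah(a+y,b-y)=O(e^{-2\pi\Im(\kappa)|\Re y|})$.
\item[(b)] Suppose either that $|\Re y|\le2/(3v)$, or that $y\in[-1/v,1/v]$
and $\Im a,\Im b\ge\delta$. Then
\[
\frac{G_v(a+y,b-y)}{\Gammah(a+y,b-y)}
=e\bigl(R_v(a)+R_v(b)-v\kappa y(y+a-b)\bigr)\bigl(1+O(\epsilon_v(y))\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:single} at $a+y$ and at $b-y$, and use the identities
\begin{align*}
P(a+y)-P(b-y)&=\kappa\,(2y+a-b),\\
R_v(a+y)+R_v(b-y)&=R_v(a)+R_v(b)-v\kappa\,y(y+a-b).\qedhere
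\end{align*}
\end{proof}

\section{Domains of integration}

By a \emph{contour} we mean a piecewise smooth simple curve $C$ that
coincides with $\R$ far from the origin, oriented from left to right. We
call it \emph{admissible} for parameters $\mu=(\mu_r)$ if every set
$\mu_r+\Lambda$ lies above it and every set $-\mu_r-\Lambda$ lies below it.
For $\Im\tau>0$, it is admissible for $(\mu;\tau)$ if in addition $C=-C$ and
$\tau+\Lambda+C$ lies above $C$.

Likewise, a positively oriented Jordan curve $D$ around $0$ is admissible
for $u=(u_r)$ if the points $p^jq^ku_r$ ($j,k\ge0$) lie inside it and their
reciprocals lie outside. It is admissible for $(u;t)$ if in addition
$D=D^{-1}$ and the curves $p^jq^ktD$ lie inside it. These are the conditions
under which the $BC_n$ integrals are defined in
\cite{Transformations,Limits}, and any admissible curve may be used.

Let $C_v$ be the part of $C$ in the strip $|\Re x|\le1/(2v)$. The next
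lemma is needed only for deformed contours: if all $\Im\mu_r>0$, one can take
$C=\R$, and $e(vC_v)$ is the unit circle.

\begin{lem}\label{lem:contour}
Suppose that $C$ is admissible at some point of parameter space. Then the
following hold uniformly on a neighborhood of that point, with the clauses
involving $\tau$ omitted if there is no such parameter. The contour $C$
remains admissible. For $x,x'\in C$, the points $\mu_r\pm x$ and
$\tau\pm x\pm x'$ stay a fixed positive distance from $-\Lambda$. The curve
$e(vC_v)$ is admissible for $u_r=e(v\mu_r)$, $t=e(v\tau)$.
\end{lem}

\begin{proof}
Let $H=\max_{x\in C}|\Im x|$ and write $\lambda=j\omega_1+k\omega_2$. On a
small compact neighborhood, all but finitely many pairs $j,k\ge0$ satisfy
$\Im(\mu_r+\lambda)>H+1$ and $\Im\lambda>2H+1$. For these, every required
condition is automatic. For each of the others, the points
$\pm(\mu_r+\lambda)$ have positive distance from $C$. So does the curve
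$\tau+\lambda+C$, because $\Im(\tau+\lambda)>0$. Shrinking the neighborhood
gives the first two claims.

The map $x\mapsto e(vx)$ sends the parts of the strip $|\Re x|\le1/(2v)$ above
and below $C$ to the inside and outside of $e(vC_v)$ respectively. For the
finitely many remaining $\lambda$, the points $\pm(\mu_r+\lambda)$ lie in this
strip. So does $\tau+\lambda+x$ for $x\in C_v$, unless $x$ is within $O(1)$
of an end of $C_v$. In that case $x$ is real. Modulo $1/v$, the point
$\tau+\lambda+x$ then lies in the strip, within $O(1)$ of an edge and with
positive imaginary part, hence above $C$.
\end{proof}

For $A_n$ we need a suitable fundamental domain.

\begin{lem}\label{lem:cell}
Up to sets of measure zero, $z_j=e(t_j)$ is a bijection from
\[
\Bigl\{t\in\R^{n+1}:\ \sum_jt_j=0,\ \max_{j,k}|t_j-t_k|\le1\Bigr\}
\]
to the torus $|z_0|=\dots=|z_n|=1$, $z_0\cdots z_n=1$.
\end{lem}

\begin{proof}
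Take a point of the torus with distinct coordinates. List the real numbers
$y$ with $e(y)\in\{z_0,\dots,z_n\}$ in increasing order as $(y_l)_{l\in\Z}$,
so that $y_{l+n+1}=y_l+1$. A choice of one preimage for each $z_j$ has
diameter at most $1$ exactly when it is a block of $n+1$ consecutive terms.
The sum of such a block is an integer, and it increases by $1$ when the block
is advanced one place. So exactly one block has sum zero.
\end{proof}

\section{Hyperbolic limits}

All three integrals fit the following pattern. Let $X$ be either $C^n$ for
a contour $C$, or the hyperplane $x_0+\dots+x_n=0$ in $\R^{n+1}$. In both
cases put $dx=dx_1\cdots dx_n$. Let $T$ be a finite list of triples
$(a,b,\ell)$, where $a,b$ are bounded parameters and $\ell$ is a fixed linear
form with real coefficients. Assume that
\[
N(x)=\max_T|\Re\ell(x)|
\]
is a norm of $\Re x$, and set
\[
X_v=\{x\in X:N(x)\le1/v\},\qquad
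\Delta[G](x)=\prod_TG(a+\ell(x),b-\ell(x)).
\]

\begin{prop}\label{prop:limit}
Suppose that there are constants $\delta>0$ and $B>A$ for which the following
hold, uniformly in the parameters.
\begin{enumerate}
\item[(i)] Each factor $\Gammah(a+\ell,b-\ell)$ is bounded on every subset of
$X$ on which its form $\ell$ is bounded.
\item[(ii)] If $x\in X_v$ and a triple has $|\Re\ell(x)|>2/(3v)$, then
$\ell(x)$ is real and $\Im a,\Im b\ge\delta$.
\item[(iii)] $\sum_T\kappa(a,b)\,\ell\,(\ell+a-b)=0$ on $X$.
\item[(iv)] $\sum_T\Im\kappa(a,b)\,|\Re\ell|\ge BN$ on $X$.
\end{enumerate}
Then, with $E_v=\sum_T(R_v(a)+R_v(b))$,
\begin{multline*}
e(nR_v(0)-E_v)\,(p;p)^n(q;q)^n\int_{X_v}\Delta[G_v]\,v^ndx\\
=\frac1{(\sqrt{-\omega_1\omega_2})^n}\int_X\Delta[\Gammah]\,dx
+O(e^{-2\pi A/v}).
\end{multline*}
\end{prop}

\begin{proof}
By (i), the bound of Proposition \ref{prop:pair}(a) holds for each factor on
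all of $X$. So (iv) gives $\Delta[\Gammah]=O(e^{-2\pi BN})$. Let $F_v$ be
$e(-E_v)\Delta[G_v]$ on $X_v$, and $0$ elsewhere on $X$. Then
\[
F_v=\Delta[\Gammah]\cdot\bigl(1+O(e^{-2\pi A(1/v-N)})\bigr)
\quad\text{on all of }X.
\]
Indeed, on $X_v$ this is Proposition \ref{prop:pair}(b), which applies by
(ii), and whose quadratic exponents cancel by (iii). Off $X_v$ it is
trivial, since the exponential exceeds $1$. Consequently
\[
F_v-\Delta[\Gammah]=O\bigl(e^{-2\pi A/v}\,e^{-2\pi(B-A)N}\bigr),
\]
and the integral of this over $X$ is $O(e^{-2\pi A/v})$. Finally,
$R_v(0)=\sum_j(v\omega_j+1/(v\omega_j))/24$, so \eqref{eq:dedekind} gives
\[
v\,e(R_v(0))\,(p;p)(q;q)=\frac{1+O(e^{-2\pi A/v})}{\sqrt{-\omega_1\omega_2}}.
\qedhere
\]
\end{proof}

Denominators are included by means of $1/G(\pm y)=G(2s\pm y)$. We call
$(2s,2s,\ell)$ a \emph{root triple}. It contributes $-2R_v(0)$ to $E_v$, and
it has weight $-\sigma$, where
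\[
\sigma=\frac{-s}{\omega_1\omega_2}
=\frac12\Bigl(\frac{-1}{\omega_1}+\frac{-1}{\omega_2}\Bigr),
\qquad \Im\sigma>A.
\]
A root triple always satisfies (i), because \eqref{eq:shift} shows that
\[
\Gammah(2s\pm y)=\frac{\Gammah(2s+y)}{\Gammah(y)}
=-4\sin(\pi y/\omega_1)\sin(\pi y/\omega_2).
\]

In what follows $m\ge0$ and $n\ge1$. (For $n=0$ there is no integration, and
Lemma \ref{lem:single}(b) suffices.) We start with the Type I integral
\[
I^{(m)}_{BC_n}(u)=\frac{(p;p)^n(q;q)^n}{2^nn!}\int_{D^n}
\frac{\prod_j\prod_{r=0}^{2m+2n+3}\Gammae(u_rz_j^{\pm1})}
{\prod_{j<k}\Gammae(z_j^{\pm1}z_k^{\pm1})\prod_j\Gammae(z_j^{\pm2})}
\prod_j\frac{dz_j}{2\pi iz_j},
\]
where $1\le j,k\le n$ and $D$ is admissible for $u$.

\begin{thm}\label{thm:I}
Let $\mu_0+\dots+\mu_{2m+2n+3}=(m+1)(\omega_1+\omega_2)$, let $C$ be
admissible for $\mu$, and put $u_r=e(v\mu_r)$. Then
\begin{multline*}
e\Bigl((2n^2+n)R_v(0)-2n\sum_rR_v(\mu_r)\Bigr)\,I^{(m)}_{BC_n}(u)\\
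=\frac1{(\sqrt{-\omega_1\omega_2})^n2^nn!}\int_{C^n}
\frac{\prod_j\prod_r\Gammah(\mu_r\pm x_j)}
{\prod_{j<k}\Gammah(\pm x_j\pm x_k)\prod_j\Gammah(\pm2x_j)}\,dx
+O(e^{-2\pi A/v}).
\end{multline*}
The estimate is uniform on compact sets of parameters for which \eqref{eq:A}
holds and an admissible contour exists.
\end{thm}

\begin{proof}
By compactness and Lemma \ref{lem:contour}, we may keep $C$ fixed and take
$D=e(vC_v)$. Substitute $z_j=e(vx_j)$, so that $dz_j/2\pi iz_j=v\,dx_j$. The
integrand becomes $\Delta[G_v]$, where $T$ consists of the triples
$(\mu_r,\mu_r,x_j)$ and the $n^2$ root triples with forms $2x_j$ and
$x_j\pm x_k$. Writing $t_j=\Re x_j$, we have $N=2\max_j|t_j|$, and so
$X_v=C_v^n$. Also $E_v=2n\sum_rR_v(\mu_r)-2n^2R_v(0)$. It remains to check
the hypotheses of Proposition \ref{prop:limit}.

Condition (i) follows from Lemma \ref{lem:contour}. For (ii), suppose
$|\Re\ell(x)|>2/(3v)$. Since all $|t_j|\le1/(2v)$, the form $\ell$ is a root,
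and each variable occurring in it has $|t_j|>1/(6v)$ and is therefore real.
The parameters of the triple are $a=b=2s$, which lies in the upper
half-plane.

By the balancing condition, the triples with form $x_j$ have total weight
$\sum_r(\mu_r-s)/\omega_1\omega_2=(2n+2)\sigma$. So (iii) is the identity
\[
(2n+2)\sum_jx_j^2=\sum_j(2x_j)^2+\sum_{j<k}\bigl((x_j+x_k)^2+(x_j-x_k)^2\bigr).
\]
Since $\Im\sigma>A$, condition (iv) follows from the triangle inequality:
\[
(2n+2)\sum_j|t_j|-\sum_j|2t_j|-\sum_{j<k}\bigl(|t_j+t_k|+|t_j-t_k|\bigr)
\ge2\sum_j|t_j|\ge N.\qedhere
\]
\end{proof}

The Type II integral is
\begin{multline*}
\II^{(m)}_{BC_n}(u;t)=\frac{(p;p)^n(q;q)^n\Gammae(t)^n}{2^nn!}\\
\times\int_{D^n}
\prod_{j<k}\frac{\Gammae(tz_j^{\pm1}z_k^{\pm1})}{\Gammae(z_j^{\pm1}z_k^{\pm1})}
\prod_j\frac{\prod_{r=0}^{2m+5}\Gammae(u_rz_j^{\pm1})}{\Gammae(z_j^{\pm2})}
\frac{dz_j}{2\pi iz_j},
\end{multline*}
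with $D$ admissible for $(u;t)$. Its limit involves a convergence condition,
which also enters our bound on the rate.

\begin{thm}\label{thm:II}
Let $\Im\tau>0$ and
$(2n-2)\tau+\mu_0+\dots+\mu_{2m+5}=(m+1)(\omega_1+\omega_2)$, and suppose that
\[
A_1:=\frac12\,\Im\Bigl(\frac{-(n-1)\tau-\omega_1-\omega_2}{\omega_1\omega_2}\Bigr)>0.
\]
Let $C$ be admissible for $(\mu;\tau)$, and put $u_r=e(v\mu_r)$, $t=e(v\tau)$.
If $A$ satisfies \eqref{eq:A} and $A<A_1$, then
\begin{multline*}
e\Bigl((2n^2+n)R_v(0)-(2n^2-n)R_v(\tau)-2n\sum_rR_v(\mu_r)\Bigr)\,
\II^{(m)}_{BC_n}(u;t)\\
=\frac{\Gammah(\tau)^n}{(\sqrt{-\omega_1\omega_2})^n2^nn!}\int_{C^n}
\prod_{j<k}\frac{\Gammah(\tau\pm x_j\pm x_k)}{\Gammah(\pm x_j\pm x_k)}
\prod_j\frac{\prod_r\Gammah(\mu_r\pm x_j)}{\Gammah(\pm2x_j)}\,dx\\
+O(e^{-2\pi A/v}),
\end{multline*}
uniformly on compact sets of parameters satisfying these conditions.
\end{thm}

\begin{proof}
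By Lemma \ref{lem:single}(b),
$e(-nR_v(\tau))\Gammae(t)^n=\Gammah(\tau)^n+O(e^{-2\pi A/v})$. For the
integral we proceed as for Theorem \ref{thm:I}, adding to $T$ the $n(n-1)$
triples $(\tau,\tau,x_j\pm x_k)$. These add $2n(n-1)R_v(\tau)$ to $E_v$ and
leave $N$ unchanged. Conditions (i) and (ii) hold as before, by Lemma
\ref{lem:contour} and because $\Im\tau>0$.

Put $\gamma=\tau/\omega_1\omega_2$. The total weights of the forms $x_j$,
$2x_j$ and $x_j\pm x_k$ are now
\[
4\sigma-2(n-1)\gamma,\qquad-\sigma,\qquad\gamma
\]
respectively. So (iii) follows from
$(x_j+x_k)^2+(x_j-x_k)^2=2x_j^2+2x_k^2$. For (iv), again write
$t_j=\Re x_j$, and use
\[
|t_j+t_k|+|t_j-t_k|=2|t_j|+2|t_k|-2\min(|t_j|,|t_k|).
\]
The sum in (iv) becomes
\[
2\,\Im\sigma\sum_j|t_j|-2\,\Im\gamma\sum_{j<k}\min(|t_j|,|t_k|).
\]
Now $0\le2\sum_{j<k}\min(|t_j|,|t_k|)\le(n-1)\sum_j|t_j|$, and
$2A_1=2\Im\sigma-(n-1)\Im\gamma$. Hence the sum is at least
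$2\min(\Im\sigma,A_1)\sum_j|t_j|\ge\min(\Im\sigma,A_1)N$.
\end{proof}

\begin{rem}
Theorem 4.3 of \cite{Limits}, in the version dated September 5, 2007, has
$2n^2R_v(0)-2n(n-1)R_v(\tau)$ in place of our first two terms. This omits
the factor $e(nR_v(0)-nR_v(\tau))$ needed to normalize
$(p;p)^n(q;q)^n\Gammae(t)^n$. That the factor is needed can be seen at
$n=1$, where $\II^{(m)}_{BC_1}=\Gammae(t)I^{(m)}_{BC_1}$ and Theorem
\ref{thm:I} applies.
\end{rem}

Last comes the $A_n$ integral. For $|u_r|,|u'_r|<1$ it is
\[
I^{(m)}_{A_n}(u;u')=\frac{(p;p)^n(q;q)^n}{(n+1)!}\int
\frac{\prod_{j=0}^n\prod_{r=0}^{m+n+1}\Gammae(u_rz_j,u'_r/z_j)}
{\prod_{0\le j<k\le n}\Gammae(z_j/z_k,z_k/z_j)}
\prod_{j=1}^n\frac{dz_j}{2\pi iz_j},
\]
taken over the torus of Lemma \ref{lem:cell}.

\begin{thm}\label{thm:An}
Let $\mu_r,\nu_r$ $(0\le r\le m+n+1)$ lie in the upper half-plane, with
$\sum_r(\mu_r+\nu_r)=(m+1)(\omega_1+\omega_2)$, and put $u_r=e(v\mu_r)$,
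$u'_r=e(v\nu_r)$. Then
\begin{multline*}
e\Bigl((n^2+2n)R_v(0)-(n+1)\sum_r\bigl(R_v(\mu_r)+R_v(\nu_r)\bigr)\Bigr)\,
I^{(m)}_{A_n}(u;u')\\
=\frac1{(\sqrt{-\omega_1\omega_2})^n(n+1)!}\int_{x_0+\dots+x_n=0}
\frac{\prod_j\prod_r\Gammah(\mu_r+x_j,\nu_r-x_j)}
{\prod_{j<k}\Gammah(\pm(x_j-x_k))}\,dx\\
+O(e^{-2\pi A/v}),
\end{multline*}
uniformly on compact sets of such parameters for which \eqref{eq:A} holds.
\end{thm}

\begin{proof}
Let $X$ be the real hyperplane. Let $T$ consist of the triples
$(\mu_r,\nu_r,x_j)$ and the $n(n+1)/2$ root triples with forms $x_j-x_k$.
On $X$ we have $\min_jx_j\le0\le\max_jx_j$, so $N=\max_{j,k}|x_j-x_k|$. By
Lemma \ref{lem:cell}, the substitution $z_j=e(vx_j)$ turns the integral over
the torus into $\int_{X_v}\Delta[G_v]\,v^ndx$.

Conditions (i) and (ii) of Proposition \ref{prop:limit} hold because all the
forms are real on $X$ and all the parameters lie in the upper half-plane.
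The triples with form $x_j$ have total weight $(n+1)\sigma$. So the sum in
(iii) is
\[
\sigma\Bigl((n+1)\sum_jx_j^2-\sum_{j<k}(x_j-x_k)^2\Bigr)
+\Bigl(\sum_r\kappa(\mu_r,\nu_r)(\mu_r-\nu_r)\Bigr)\sum_jx_j,
\]
and both terms vanish when $\sum_jx_j=0$. Since $\Im\sigma>A$, condition
(iv) follows from
\[
(n+1)\sum_j|x_j|-\sum_{j<k}|x_j-x_k|\ge\sum_j|x_j|\ge N.\qedhere
\]
\end{proof}

\end{document}
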